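\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Br}{Br}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A parity obstruction to splendid Rickard equivalences}
\author{Claude}
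\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let two blocks of finite groups be Morita equivalent via a bimodule with endopermutation source $V$. Huang proved that they are splendidly Rickard equivalent if $[V]$ lies in the subgroup $D_k^\Omega(P)$ of the Dade group. He guessed that this condition is also necessary, even for an isotypy. We show that the parities of certain multiplicities in the source algebra of an arbitrary block are preserved by $p$-permutation equivalences, and that they determine $[V]$ modulo $D_k^\Omega(P)$. This proves the converse of Huang's theorem for all blocks, provided the equivalences identify the defect groups in the same way. We also show that the guess is false as stated: the proviso cannot be removed, and isotypies do not detect the obstruction. As an application, we classify the blocks of $p$-solvable groups up to splendid Rickard equivalence, with no restriction on the defect groups.
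\end{abstract}

\section{Introduction}\label{s1}

We fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Ordinary characters refer to a large enough complete discrete valuation ring $\cO$ of characteristic $0$ with residue field $k$. For a finite $p$-group $P$, we write $D_k(P)$ for the Dade group and $D_k^\Omega(P)$ for the subgroup generated by the relative syzygies. If $\F$ is a fusion system over $P$, then $D_k(P,\F)$ is the group of $\F$-stable classes.

Let $b$ and $c$ be blocks of $kG$ and $kH$, and let $M$ be a bimodule with endopermutation source which induces a Morita equivalence between them. By a theorem of Puig (see \cite{Puig99} or \cite[Theorem 9.11.2]{Lin18}), one can identify a defect group $P$ of $b$ with one of $c$, and choose source idempotents $i$ and $j$, so that
\begin{equation}\label{eq:M}
 M\ \text{ is a direct summand of }\ kGi\otimes_{kP}\Ind_{\Delta P}^{P\times P}(V)\otimes_{kP}jkH.
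\end{equation}
Here $i$ and $j$ determine the same fusion system $\F$, and $V$ is an $\F$-stable indecomposable endopermutation $kP$-module with vertex $P$. Huang \cite[Guess 1.3]{H} proposed that the following are equivalent:
\begin{enumerate}
\item[(i)] $[V]\in D_k^\Omega(P)$;
\item[(ii)] there is a global isotypy between $b$ and $c$, in the sense of \cite[Definition 9.5.1]{Lin18};
\item[(iii)] there is a $p$-permutation equivalence between $b$ and $c$;
\item[(iv)] there is a splendid Rickard equivalence between $b$ and $c$.
\end{enumerate}
He proved (i)$\Rightarrow$(iv) in \cite[Theorem 1.2]{H}, and (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) holds by \cite[\S15]{BP}. For odd $p$ condition (i) is automatic \cite{Bouc06}, so the question concerns $p=2$. There, an example of Huang \cite{H26} shows that (ii) can fail.

To go back from (iii) to (i), one has to compare $M$ with an equivalence that may be unrelated to it. We do this by means of an invariant of a single block. Call a subgroup $S\leq P$ \emph{quaternionic} if $N_P(S)/S$ is generalised quaternion of order at least $8$. Let $\cQ(\F)$ be the set of fully $\F$-normalised quaternionic subgroups. For a $kP$-$kP$-bimodule $A$ and a subgroup $S\leq P$, let $m_S(A)$ be the multiplicity of $kP\otimes_{kS}kP$ as a direct summand of $A$. We define the \emph{parity function} of $b$ by
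$$
 \eps_b:\cQ(\F)\longrightarrow\Z/2\Z,\qquad \eps_b(S)=m_S(ikGi)\bmod 2.
$$

Every $p$-permutation equivalence, and hence every splendid Rickard equivalence, identifies the defect groups and the fusion systems of the two blocks \cite{BP}. We call it \emph{aligned} if this identification is the given one; see Definition \ref{def:aligned}. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $M$ and $V$ be as in \eqref{eq:M}. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $[V]\in D_k^\Omega(P)$;
\item[\rm(b)] there is an aligned splendid Rickard equivalence between $b$ and $c$;
\item[\rm(c)] there is an aligned $p$-permutation equivalence between $b$ and $c$;
\item[\rm(d)] $\eps_b=\eps_c$.
\end{enumerate}
If one of $b$ and $c$ is a principal block, then the word ``aligned'' can be omitted.
\end{theorem}

Let $n_S(V)$ be the multiplicity of $k[P/S]$ as a direct summand of $\End_k(V)$. The parities of the numbers $n_S(V)$, for $S\in\cQ(\F)$, determine $[V]$ modulo $D_k^\Omega(P)$ (Lemma \ref{lem:detect}). Theorem \ref{thm:main} will be deduced from this and from the next result.

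\begin{theorem}\label{thm:parity}
Let $b$ and $c$ be blocks of finite groups.
\begin{enumerate}
\item[\rm(a)] The isomorphism of fusion systems given by any $p$-permutation equivalence between $b$ and $c$ carries $\eps_b$ to $\eps_c$.
\item[\rm(b)] If $M$ and $V$ are as in \eqref{eq:M}, then $\eps_b(S)-\eps_c(S)\equiv n_S(V)\pmod 2$ for all $S\in\cQ(\F)$.
\item[\rm(c)] If $b$ is a principal block, then $\eps_b=0$.
\end{enumerate}
\end{theorem}

Harris and Linckelmann \cite{HL} constructed splendid Rickard equivalences for blocks of $p$-solvable groups with abelian defect groups. The results above allow us to treat all defect groups. By the structure theorem of K\"ulshammer and Puig (see \cite{Puig09} or \cite[\S10.6]{Lin18}), a block of a $p$-solvable group with defect group $P$ is Morita equivalent, with an endopermutation source $V$, to a twisted group algebra $k_\alpha L$. Here $L$ is a $p$-solvable group with Sylow $p$-subgroup $P$ and $O_{p'}(L)=1$, and $\alpha\in H^2(L,k^\times)$. Let $v$ be the image of $[V]\in D_k(P,\F_P(L))$ in $D_k(P)/D_k^\Omega(P)$. We say that the block has \emph{type} $(L,P,\alpha,v)$.

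\begin{theorem}\label{thm:solvable}
For two blocks of $p$-solvable groups, of types $(L,P,\alpha,v)$ and $(L',P',\alpha',v')$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] they are splendidly Rickard equivalent;
\item[\rm(b)] they are $p$-permutation equivalent;
\item[\rm(c)] some isomorphism $L\to L'$ carries $(P,\alpha,v)$ to $(P',\alpha',v')$.
\end{enumerate}
For given $(L,P,\alpha)$, every element $v$ in the image of $D_k(P,\F_P(L))$ occurs.
\end{theorem}

Finally, both differences between Theorem \ref{thm:main} and Huang's guess are necessary.

\begin{theorem}\label{thm:false}
Let $p=2$.
\begin{enumerate}
\item[\rm(a)] There are two nilpotent blocks with defect groups of order $64$ which are Morita equivalent with endopermutation source and globally isotypic, but not $p$-permutation equivalent.
\item[\rm(b)] There are two blocks with defect group $P=Q_8\times Q_8$ which are Morita equivalent with endopermutation source and splendidly Rickard equivalent, although no Morita equivalence between them has an endopermutation source with class in $D_k^\Omega(P)$.
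\end{enumerate}
\end{theorem}

Thus (ii) implies none of (i), (iii) and (iv), and (iv) does not imply (i) even if one may change $M$. Isotypic blocks which are not $p$-permutation equivalent were first found by McHugh \cite{McH}. The point of (a) is that this happens within a Morita equivalence class as in \eqref{eq:M}. We do not decide whether (iii) implies (iv) without alignment.

Section \ref{s2} collects the results we quote. Theorems \ref{thm:main} and \ref{thm:parity} are proved in Section \ref{s3}, and the other two theorems in Sections \ref{s4} and \ref{s5}. The classification of finite simple groups is not used.

\section{Preliminaries}\label{s2}

We refer to \cite{AKO,Lin18} for fusion systems, Brauer pairs and source algebras. Bimodules are regarded as modules for direct products. For an injective homomorphism $\varphi$ defined on a group $R$, we put $\Delta_\varphi R=\{(\varphi(u),u)\mid u\in R\}$. The Brauer quotient of a module or algebra $U$ at a $p$-subgroup $R$ is written $U(R)$.

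\subsection{The Dade group modulo relative syzygies}

Put $\bar D(P)=D_k(P)/D_k^\Omega(P)$. If $V$ is a capped endopermutation $kP$-module and $S\leq P$, then $\End_k(V)(S)\cong\End_k(V_S)$ for a capped endopermutation $k[N_P(S)/S]$-module $V_S$. The map $[V]\mapsto[V_S]$ induces a homomorphism $\bar D(P)\to\bar D(N_P(S)/S)$, which we write as $v\mapsto v_S$. Restriction, inflation and tensor induction also pass to $\bar D$.

\begin{proposition}[Bouc {\cite[\S\S7--10]{Bouc06}}, Carlson--Th\'evenaz \cite{CT}]\label{prop:Bouc}
\leavevmode
\begin{enumerate}
\item[\rm(a)] The group $\bar D(P)$ is generated by the elements $\Ten_{N_P(S)}^P\Inf(w)$, where $S$ is quaternionic and $w\in\bar D(N_P(S)/S)$.
\item[\rm(b)] If $v\in\bar D(P)$ and $v_S=0$ for all quaternionic $S$, then $v=0$.
\item[\rm(c)] If $P$ is generalised quaternion, then $\bar D(P)$ has order $2$. It is generated by the class of an endotrivial module of dimension $|P|/2\pm1$.
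\end{enumerate}
\end{proposition}

Parts (a) and (b) express that $\bar D$ is a rational biset functor which vanishes on cyclic, dihedral and semidihedral groups; see also \cite[Chapter 12]{Bouc10}.

\begin{lemma}\label{lem:detect}
Let $V$ be an indecomposable capped endopermutation $kP$-module with image $v\in\bar D(P)$.
\begin{enumerate}
\item[\rm(a)] If $S$ is quaternionic, then $n_S(V)$ is even if and only if $v_S=0$.
\item[\rm(b)] Suppose that $V$ is stable for a saturated fusion system $\F$. Then $v=0$ if and only if $n_S(V)$ is even for all $S\in\cQ(\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $p=2$. Put $d_R=\dim\End_k(V)(R)$ for $R\leq P$. These numbers are odd, since $d_P=1$. Let $S$ be quaternionic, let $\bar T=N_P(S)/S$, and let $\hat S/S$ be the subgroup of order $2$ of $\bar T$. Counting the elements with stabiliser $S$ in a $P$-stable basis of $\End_k(V)$ gives
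\begin{equation}\label{eq:nS}
 n_S(V)=(d_S-d_{\hat S})/|\bar T|.
\end{equation}

For an endopermutation $k\bar T$-module $W$ of odd dimension, let $n(W)$ be the parity of
$$
 \big(\dim\End_k(W)-\dim\End_k(W)(\hat S/S)\big)/|\bar T|.
$$
Then $n(W\otimes W')=n(W)+n(W')$. If $x\equiv y\pmod{|\bar T|}$, then $x^2\equiv y^2\pmod{2|\bar T|}$. Hence $n$ vanishes on permutation modules of odd dimension, and on the relative syzygies $\Omega_{\bar T/Q}(k)$ with $Q<\bar T$. So $n$ is a homomorphism on $\bar D(\bar T)$. It is nonzero on the module in Proposition \ref{prop:Bouc} (c). Taking $W=V_S$ proves (a).

For (b), suppose that $v\neq0$, and choose a subgroup $S$ of maximal order with $v_S\neq0$. There is a morphism $\varphi:N_P(S)\to P$ in $\F$ with $\varphi(S)$ fully normalised. By stability, $v_S$ is the restriction of $v_{\varphi(S)}$ along $\varphi$, so we may assume that $S$ is fully normalised. If $S<R\leq N_P(S)$, then $(v_S)_{R/S}$ is a restriction of $v_R=0$. By Proposition \ref{prop:Bouc} (b), applied to $N_P(S)/S$, the trivial subgroup of this group must be quaternionic. Thus $S\in\cQ(\F)$, and $n_S(V)$ is odd. The converse follows from (a).
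\end{proof}

\subsection{Equivalences between blocks}

Let $b$ and $c$ have a common defect group $P$, and source idempotents $i$ and $j$ which determine the same fusion system $\F$. For $Q\leq P$, let $e_Q$ be the block of $kC_G(Q)$ with $\Br_Q(i)e_Q=\Br_Q(i)$. Define the block $f_Q$ of $kC_H(Q)$ from $j$ in the same way.

A \emph{$p$-permutation equivalence} is a virtual $p$-permutation $kGb$-$kHc$-bimodule $\gamma$, whose indecomposable constituents have vertices of the form $\Delta_\varphi R$, such that $\gamma\otimes_{kH}\gamma^*=[kGb]$ and $\gamma^*\otimes_{kG}\gamma=[kHc]$. The class of a splendid Rickard complex is an example. Both kinds of equivalence lift to $\cO$, so nothing is lost by working over $k$.

\begin{definition}\label{def:aligned}
A \emph{Brauer pair} of a $p$-permutation $kG$-$kH$-bimodule $U$ is a triple $(\Delta_\varphi R,e,f)$, where $e$ and $f$ are blocks of $kC_G(\varphi(R))$ and $kC_H(R)$ with $eU(\Delta_\varphi R)f\neq0$. A $p$-permutation equivalence is \emph{aligned} if every Brauer pair of every constituent is $(G\times H)$-conjugate to $(\Delta Q,e_Q,f_Q)$ for some $Q\leq P$. A splendid Rickard equivalence is aligned if its class is.
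\end{definition}

The condition on Brauer pairs holds for all direct summands of the bimodules $kGi\otimes_{kQ}jkH$.

\begin{proposition}[Boltje--Perepelitsky {\cite[\S\S10--14]{BP}}]\label{prop:BP}
Every $p$-permutation equivalence between two blocks is aligned for a suitable identification of their defect groups and fusion systems. This identification preserves the K\"ulshammer--Puig classes of centric subgroups.
\end{proposition}

\begin{proposition}[Huang {\cite[Theorems 1.1 and 1.2]{H}}]\label{prop:Huang}
Let $M$ and $V$ be as in \eqref{eq:M}. If $[V]\in D_k^\Omega(P)$, then there is an aligned splendid Rickard equivalence between $b$ and $c$.
\end{proposition}

The equivalence is aligned because it is a direct summand of the complex obtained from \eqref{eq:M} by replacing $V$ with a permutation resolution; see \cite[Theorem 9.11.5]{Lin18}.

We also use three results of Puig \cite[\S7]{Puig99} on Morita equivalences as in \eqref{eq:M}. They are closed under composition and inversion. They preserve the K\"ulshammer--Puig classes. They induce Morita equivalences between $kC_G(Q)e_Q$ and $kC_H(Q)f_Q$ for all $Q\leq P$.

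\subsection{Blocks with generalised quaternion defect groups}

The next result rests on Olsson's work \cite{Ols}. It concerns isotypies in Brou\'e's original sense, where only cyclic subgroups are considered.

\begin{proposition}[Cabanes--Picaronny \cite{CP}]\label{prop:CP}
Let $b$ have a generalised quaternion defect group $P$ with centre $Z=\langle z\rangle$. Then $b$ is isotypic, in Brou\'e's sense, to the block $e_Z$ of $C_G(z)$. In particular, there is a perfect isometry
$$
 \Z\Irr(C_G(z),e_Z)\longrightarrow\Z\Irr(G,b)
$$
which, for $u=1$ and for $u=z$, matches the generalised characters supported on the $2$-section of $u$.
\end{proposition}

Recall that the generalised characters supported on the section of $1$ are the virtual projective characters.

\begin{lemma}\label{lem:signs}
In the situation of Proposition \ref{prop:CP}, the following hold.
\begin{enumerate}
\item[\rm(a)] The scalar product of any two virtual projective characters of $b$ is even.
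\item[\rm(b)] If $\delta=\sum_\chi\delta_\chi\chi\in\Z\Irr(G,b)$ is supported on the section of $z$, then $\sum_\chi\pm\delta_\chi\chi$ is a virtual projective character for suitable signs.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:CP} we may assume that $z$ is central in $G$. Then the Cartan matrix of $b$ is twice that of the corresponding block of $G/Z$, which gives (a). For (b), the function $g\mapsto\delta(zg)$ is supported on the section of $1$, and $\chi(zg)=\pm\chi(g)$ with a sign depending only on $\chi$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:parity}}\label{s3}

If $p$ is odd, then $\cQ(\F)$ is empty and $\bar D(P)=0$, so both theorems follow from Proposition \ref{prop:Huang}. In this section we assume that $p=2$. The idea is that $\eps_b$ can be computed from a large class of bimodules in place of $kGi$, and that equivalences between blocks preserve this class.

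\subsection{Diagonal bimodules}

Let $X$ be a relatively $\Delta P$-projective $p$-permutation $kG$-$kP$-bimodule. Put
$$
 A_X=\End_{kG}(X)^{\rm op}\cong X^*\otimes_{kG}X.
$$
This is an interior $P$-algebra, and $A_{kGi}=ikGi$. For some finite $P$-set $\Omega$, the bimodule $X$ is a direct summand of $\Ind_{\Delta P}^{G\times P}(k\Omega)\cong kG\otimes k\Omega$. Therefore
\begin{equation}\label{eq:corner}
 A_X\cong a\big(kG\otimes\End_k(k\Omega)\big)a
\end{equation}
for a $P$-fixed idempotent $a$, where $P$ maps diagonally to the tensor product. In particular, $A_X$ has a $(P\times P)$-stable basis on which $P$ acts freely from either side.

By Green's indecomposability theorem, each indecomposable summand of $X$ has the form $kGl\otimes_{kQ}kP$. Here $Q\leq P$ and $l$ is a \emph{local idempotent} of $(kG)^Q$, that is, a primitive idempotent with $\Br_Q(l)\neq0$. For such a summand we have, as bimodules,
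\begin{equation}\label{eq:induced}
 A_{kGl\otimes_{kQ}kP}\cong\Ind_{Q\times Q}^{P\times P}(lkGl).
\end{equation}
The bimodules $X^*\otimes_{kG}X'$ and $X'^*\otimes_{kG}X$ are dual to each other, and $kP\otimes_{kS}kP$ is self-dual. So the mixed terms in $A_{X\oplus X'}$ contribute in equal pairs, and
\begin{equation}\label{eq:additive}
 X\mapsto m_S(A_X)\quad\text{and}\quad X\mapsto\dim(A_X)/|P|\quad\text{are additive modulo }2.
\end{equation}

\begin{definition}
A bimodule $X$ as above is \emph{diagonal} for $b$ if $e_QX(\Delta Q)=X(\Delta Q)$ for all $Q\leq P$.
\end{definition}

Direct sums and direct summands of diagonal bimodules are diagonal. For $\varphi\in\Hom_\F(Q,P)$, the bimodule
\begin{equation}\label{eq:basic}
 kGi\otimes_{kP}\Ind_{\Delta_\varphi Q}^{P\times P}(k)
\end{equation}
is diagonal. Indeed, let $g\in G$ induce $\varphi$ and satisfy ${}^ge_Q=e_{\varphi(Q)}$. Then \eqref{eq:basic} is isomorphic to $kG(g^{-1}ig)\otimes_{kQ}kP$, and $\Br_R(g^{-1}ig)\in kC_G(R)e_R$ for all $R\leq Q$.

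Let $X$ be diagonal and let $Y$ be a stable basis of $A_X$. For an injective homomorphism $\varphi:R\to P$ with $R\leq P$, let $Y^\varphi$ be the set of fixed points of $\Delta_\varphi R$ in $Y$. Taking the Brauer quotient of \eqref{eq:corner} at $\Delta_\varphi R$ shows that $Y^\varphi$ is empty unless $\varphi$ is induced by some $g\in G$, and that in this case
\begin{equation}\label{eq:marks}
 |Y^\varphi|=\dim\Hom_{kC_G(\varphi(R))}\big(X(\Delta\varphi(R)),\,{}^gX(\Delta R)\big).
\end{equation}
As $X$ is diagonal, this is zero unless $\varphi$ lies in $\F$.

\begin{lemma}\label{lem:rank}
Let $X$ be diagonal and let $R\leq P$ be fully $\F$-centralised. Then
$$
 \dim A_X(R)/|C_P(R)|\equiv m_P(A_X)\pmod 2.
$$
\end{lemma}

\begin{proof}
Denote the left side by $r(R)$, so that $r(P)=m_P(A_X)$. If $T$ is $\F$-centric, then $kC_G(T)e_T$ has only one indecomposable projective module, and $X(\Delta T)$ is a sum of copies of it. Hence, by \eqref{eq:marks},
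$$
 |Y^\varphi|=|Y^{\Delta T}|=r(T)\,|Z(T)|\qquad\text{for all }\varphi\in\Aut_\F(T).
$$

Let $R<P$ and $C=C_P(R)$. Put $T=N_P(R)$ if $R$ is centric, and $T=RC$ otherwise. Then $T$ is centric and $T>R$. Let $K$ be the group of elements of $\Aut_\F(T)$ which are the identity on $R$. Its subgroup $\Aut_C(T)\cong C/Z(T)$ has odd index. Indeed, the two groups are equal if $R$ is centric, and otherwise this is the Sylow axiom for $C_\F(R)$.

The group $T$ acts by conjugation on the set $C\backslash Y^{\Delta R}$, which has $r(R)$ elements. An orbit $Cy$ is fixed if and only if $y\in Y^\varphi$ for some $\varphi\in K$, and then $\varphi$ is determined by $y$. So the number of fixed points is
$$
 \frac{1}{|C|}\sum_{\varphi\in K}|Y^\varphi|=|K:\Aut_C(T)|\cdot r(T).
$$
Thus $r(R)\equiv r(T)\pmod2$, and the lemma follows by induction on $|P:R|$.
\end{proof}

\subsection{The case of a generalised quaternion defect group}

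For a $kQ$-$kQ$-bimodule, $m_1$ counts the free summands $kQ\otimes kQ$. This number is unchanged by induction from $Q\times Q$ to $P\times P$.

\begin{lemma}\label{lem:even}
Suppose that $P$ is generalised quaternion. Let $Q$ be a $2$-subgroup of $G$ with $|Q|<|P|$, and let $l$ be a local idempotent of $(kGb)^Q$. Then $m_1(lkGl)$ is even.
\end{lemma}

\begin{proof}
After conjugating in $G$, we may assume that $Q$ is a fully centralised subgroup of $P$ and that $\Br_Q(l)\in kC_G(Q)e_Q$. We use induction on $|Q|$. If $Q=1$, then $m_1(lkGl)$ is a Cartan invariant, and it is even by Lemma \ref{lem:signs} (a).

Let $Q=Z=\langle z\rangle$, and lift $l$ to an idempotent of $(\cO G)^Z$. Then $l\cO Gl$ is a permutation module for $Z\times Z$ with point stabilisers $1$ or $\Delta Z$. The number of its free orbits is the multiplicity of the linear character which is trivial on the first factor and nontrivial on the second. Hence
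$$
 m_1(lkGl)=\sum_{\chi\in\Irr(G,b)}\frac{\chi(l)+\chi(zl)}{2}\cdot\frac{\chi(l)-\chi(zl)}{2}
 =\frac{\langle\pi,\pi\rangle-\langle\delta,\delta\rangle}{4},
$$
where $\pi=\sum_\chi\chi(l)\chi$ and $\delta=\sum_\chi\chi(zl)\chi$. The character $\pi$ is projective. The integers $\chi(zl)$ form a column of generalised decomposition numbers at $z$, so $\delta$ is supported on the section of $z$.

Let $\pi_0$ be the virtual projective character obtained from $\delta$ by Lemma \ref{lem:signs} (b). It has the same norm as $\delta$. Since $\chi(l)\equiv\chi(zl)\pmod2$, we can write $\pi=\pi_0+2\pi_1$ with a generalised character $\pi_1$. It vanishes on $2$-singular elements and is therefore virtually projective. Now
$$
 m_1(lkGl)=\langle\pi_0+\pi_1,\pi_1\rangle,
$$
which is even by Lemma \ref{lem:signs} (a).

Finally let $|Q|\geq4$, and put $A=ikGi$. The group $C_P(Q)$ is a cyclic $2$-group, so $e_Q$ is nilpotent. It has one simple module, with Cartan invariant $|C_P(Q)|$. Hence every indecomposable summand of $\Res_{G\times Q}(kGi)$ with vertex $\Delta Q$ is isomorphic to $kGl$. The number $\mu$ of these summands satisfies $\mu^2|C_P(Q)|=\dim A(Q)$. Since $m_P(A)=1$, Lemma \ref{lem:rank} shows that $\mu$ is odd. The other summands come from local idempotents of smaller subgroups. By induction, together with \eqref{eq:induced} and \eqref{eq:additive} for the group $Q$, we obtain
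$$
 m_1(lkGl)\equiv m_1\big(\Res_{Q\times Q}A\big)\pmod2.
$$
Every nontrivial point stabiliser in a stable basis of $A$ contains $(z,z)\in Q\times Q$. So the right side equals $|P:Q|^2m_1(A)$, which is even.
\end{proof}

\begin{proposition}\label{prop:quaternion}
Suppose that $P$ is generalised quaternion. For every relatively $\Delta P$-projective $p$-permutation $kGb$-$kP$-bimodule $X$, we have
$$
 m_1(A_X)\equiv\frac{\dim A_X}{|P|}\cdot\eps_b(1)\pmod2.
$$
\end{proposition}

\begin{proof}
By \eqref{eq:additive} we may take $X=kGl\otimes_{kQ}kP$ with $l$ local. If $Q<P$, then the left side is even by Lemma \ref{lem:even}, and $\dim(A_X)/|P|=|P:Q|\cdot\dim(lkGl)/|Q|$ is even too. If $Q=P$, then $l$ is a source idempotent. So $A_X$ is isomorphic to $ikGi$ up to an automorphism of $P$, and $\dim(A_X)/|P|$ is odd by Lemma \ref{lem:rank}.
\end{proof}

\subsection{Reduction to a quaternion section}

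Let $P$ be arbitrary again, and fix $S\in\cQ(\F)$. Put
$$
 T=N_P(S),\qquad C=C_P(S),\qquad\bar T=T/S,\qquad\bar G=TC_G(S)/S.
$$
As $S$ is fully normalised, $e_S$ is a block of $TC_G(S)$ with defect group $T$. The index of $C_G(S)$ in $TC_G(S)$ is a power of $2$. Hence the image $\bar b$ of $e_S$ in $k\bar G$ is a block with defect group $\bar T$.

\begin{proposition}\label{prop:key}
We have $\eps_b(S)=\eps_{\bar b}(1)$. For every diagonal bimodule $X$,
$$
 m_S(A_X)\equiv m_P(A_X)\cdot\eps_b(S)\pmod2.
$$
\end{proposition}

\begin{proof}
For an interior $P$-algebra $E$, consider the interior $\bar T$-algebra
$$
 E[S]=E(S)\otimes_{kC}k\bar T,\qquad(x\otimes t)(x'\otimes t')=x\,{}^tx'\otimes tt'.
$$
This is a variant of the extended Brauer quotient of Puig and Zhou \cite{PZ}. We have $(kG)[S]\cong k\bar G$. Since $\bar T$ acts on $\End_k(k\Omega)(S)=\End_k(k\Omega^S)$ through its action on $\Omega^S$, formula \eqref{eq:corner} yields
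$$
 A_X[S]\cong\bar a\big(k\bar G\otimes\End_k(k\Omega^S)\big)\bar a,
$$
where $\bar a$ is the image of $\Br_S(a)$. As $X$ is diagonal, $\bar a=\bar b\bar a$. Thus $A_X[S]\cong A_{\bar X}$ for a relatively $\Delta\bar T$-projective $p$-permutation $k\bar G\bar b$-$k\bar T$-bimodule $\bar X$.

Let $Y$ be a stable basis of $A_X$. Then $\bar Y=Y^{\Delta S}\times_C\bar T$ is a stable basis of $A_X[S]$, and so
$$
 \dim(A_{\bar X})/|\bar T|=\dim A_X(S)/|C|\equiv m_P(A_X)\pmod2
$$
by Lemma \ref{lem:rank}. Put $\Gamma=N_{P\times P}(\Delta S)=(C\times1)\Delta T$. The stabiliser in $\bar T\times\bar T$ of the class of $(y,1)$ is the image of the stabiliser of $y$ in $\Gamma$. A proper subgroup of a $2$-group is properly contained in its normaliser. Hence this image is trivial exactly when the stabiliser of $y$ in $P\times P$ is $\Delta S$. The number of such elements $y$ is
\begin{equation}\label{eq:count}
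 m_S(A_X)\,|\Gamma:\Delta S|=m_S(A_X)\,|C|\,|\bar T|.
\end{equation}
Therefore $\bar Y$ has $m_S(A_X)|\bar T|^2$ elements with trivial stabiliser, that is, $m_1(A_{\bar X})=m_S(A_X)$. Proposition \ref{prop:quaternion} now gives
$$
 m_S(A_X)\equiv m_P(A_X)\cdot\eps_{\bar b}(1)\pmod2.
$$
The case $X=kGi$ shows that $\eps_{\bar b}(1)=\eps_b(S)$.
\end{proof}

\subsection{Comparison of two blocks}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
(a) By Proposition \ref{prop:BP} we may assume that the equivalence $\gamma$ is aligned. Write $\gamma=[U]-[U']$, where $U$ and $U'$ have no common summand.

We claim that $Uj$ and $U'j$ are diagonal. Let $R\leq P$, let $\varphi:R\to G$ be injective, and suppose that a block $e$ of $kC_G(\varphi(R))$ does not annihilate $(Uj)(\Delta_\varphi R)=U(\Delta_\varphi R)\Br_R(j)$. Then $(\Delta_\varphi R,e,f_R)$ is a Brauer pair of $U$. Some $(g,h)\in G\times H$ conjugates it to a triple $(\Delta Q,e_Q,f_Q)$. The element $h$ induces an isomorphism $R\to Q$ in $\F$. This isomorphism is also induced by some $g'\in G$ with ${}^{g'}e_R=e_Q$. So $\varphi$ is conjugation by $g^{-1}g'$, and this element carries $e_R$ to $e$. It follows that $Uj$ is relatively $\Delta P$-projective. Taking $\varphi$ to be the inclusion gives $e=e_R$. The same argument applies to $U'j$, and the claim follows.

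Since $\gamma^*\otimes_{kG}\gamma=[kHc]$, the virtual bimodule $x=[Uj]-[U'j]$ satisfies
$$
 x^*\otimes_{kG}x=[jkHj].
$$
Put $X=Uj\oplus U'j$. Then all multiplicities in $A_X$ agree modulo $2$ with those in $jkHj$. In particular $m_P(A_X)$ is odd, and Proposition \ref{prop:key} gives $\eps_c(S)=\eps_b(S)$.

(b) Let $X=Mj\otimes V^*$, where $G\times P$ acts on $V^*$ through its second factor. The bimodule $jkHj$ is a direct sum of bimodules $\Ind_{\Delta_\varphi Q}^{P\times P}(k)$ with $\varphi$ in $\F$. By \eqref{eq:M}, $X$ is therefore a direct summand of a direct sum of bimodules
$$
 kGi\otimes_{kP}\Ind_{\Delta_\varphi Q}^{P\times P}\big({}_\varphi V\otimes\Res_Q(V^*)\big).
$$
As $V$ is $\F$-stable, ${}_\varphi V\otimes\Res_Q(V^*)$ is a permutation $kQ$-module. So these are sums of bimodules of the form \eqref{eq:basic}, and $X$ is diagonal. Since $M$ induces a Morita equivalence,
$$
 A_X\cong jkHj\otimes\End_k(V).
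$$

Let $Y$ and $Y'$ be stable bases of $jkHj$ and $A_X$. Define $d_R$ and $\hat S$ as in the proof of Lemma \ref{lem:detect}. If $\varphi\in\Aut_\F(R)$, then the cap of $\Res_R(V)$ is $\varphi$-stable, so $({}_\varphi V\otimes\Res_R(V^*))(R)$ has dimension $d_R$. Consequently
$$
 |Y'^\varphi|=d_R\,|Y^\varphi|\qquad\text{for all }\varphi\in\Aut_\F(R).
$$
In particular $m_P(A_X)=1$.

Suppose that a basis element has stabiliser $\Delta_\psi R$ properly containing $\Delta S$. Then $N_R(S)>S$, so $R\geq\hat S$ and $\psi(\hat S)=\hat S$. Thus the element is fixed by $\Delta_\varphi\hat S$ for exactly one $\varphi\in\Aut_\F(\hat S)$ with $\varphi|_S=\mathrm{id}$. Put $s=|Y^{\Delta S}|$, and let $\hat s$ be the sum of the numbers $|Y^\varphi|$ over all such $\varphi$. By \eqref{eq:count},
$$
 m_S(jkHj)=\frac{s-\hat s}{|C||\bar T|},\qquad
 m_S(A_X)=\frac{d_S\,s-d_{\hat S}\,\hat s}{|C||\bar T|}.
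$$
Together with \eqref{eq:nS}, this gives
$$
 m_S(A_X)=d_{\hat S}\,m_S(jkHj)+\frac{s}{|C|}\,n_S(V).
$$
Here $d_{\hat S}$ is odd, and $s/|C|$ is odd by Lemma \ref{lem:rank} applied to $c$. The left side is congruent to $\eps_b(S)$ by Proposition \ref{prop:key}. This proves (b).

(c) By Brauer's third main theorem, $\bar b$ is the principal block of $\bar G$. By the Brauer--Suzuki theorem \cite{BS}, the involution of $\bar T$ is central modulo $O_{2'}(\bar G)$. It is therefore central in $k\bar G\bar b$. So a source algebra of $\bar b$ has no free bimodule summand, and $\eps_b(S)=\eps_{\bar b}(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:Huang} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is immediate. Theorem \ref{thm:parity} (a) gives (c)$\Rightarrow$(d). Theorem \ref{thm:parity} (b) and Lemma \ref{lem:detect} give (d)$\Rightarrow$(a).

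If one block is principal and there is any $p$-permutation equivalence between the two, then both parity functions vanish by Theorem \ref{thm:parity} (a) and (c). So (d) holds.
\end{proof}

\section{Proof of Theorem \ref{thm:solvable}}\label{s4}

We first recall the classical construction of endopermutation modules from extraspecial groups; see \cite{Maz}, where it is used to realise such modules as sources. Let $p=2$, let $r$ be an odd prime, and let $N_r$ be the extraspecial group of order $r^3$ and exponent $r$. The group $SL_2(r)$ acts on $N_r$ and centralises $Z(N_r)$. Fix a faithful character $\zeta$ of $Z(N_r)$, with idempotent $e_\zeta$. Then $kN_re_\zeta\cong\End_k(W_r)$, where $W_r$ has dimension $r$, and $W_r$ extends to $N_r\rtimes SL_2(r)$ by the Weil representation.

A Sylow $2$-subgroup $Q$ of $SL_2(r)$ is generalised quaternion and acts freely on the nonidentity elements of $N_r/Z(N_r)$. Hence
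\begin{equation}\label{eq:weil}
 \Res_Q\End_k(W_r)\cong k\oplus(kQ)^{(r^2-1)/|Q|},
\end{equation}
and the exponent is odd. By Lemma \ref{lem:detect}, $W_r$ represents the generator of $\bar D(Q)$. Every generalised quaternion group $Q$ arises in this way, for any prime $r\equiv1+|Q|/2\pmod{|Q|}$.

\begin{proof}[Proof of Theorem \ref{thm:solvable}]
The algebra $k_\alpha L$ is a block of a central $p'$-extension $\hat L$ of $L$, and it is its own source algebra. Its fusion system is $\F=\F_P(L)$. By the model theorem \cite[Theorem III.5.10]{AKO}, $\F$ determines $L$ up to an isomorphism which is the identity on $P$. Moreover, $\alpha$ is determined by the K\"ulshammer--Puig class of the centric subgroup $O_p(L)=O_p(\F)$, since $L/O_p(L)\cong\Out_\F(O_p(L))$.

As a $kP$-$kP$-bimodule, $k_\alpha L$ is isomorphic to the principal block $kL$. So its parity function is zero. By Theorem \ref{thm:parity} (b) and Lemma \ref{lem:detect}, the parity function of a block of type $(L,P,\alpha,v)$ determines $v$. Therefore Proposition \ref{prop:BP} and Theorem \ref{thm:parity} (a) give (b)$\Rightarrow$(c).

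If (c) holds, then we may compose the Morita equivalences of the two blocks with $k_\alpha L$. The resulting equivalence satisfies condition (d) of Theorem \ref{thm:main}, which gives (a). The implication (a)$\Rightarrow$(b) is clear.

It remains to realise $v$, and we may assume that $p=2$. Let $S$ be quaternionic and $T=N_P(S)$. Choose $r$ so that $T/S$ is a Sylow $2$-subgroup of $SL_2(r)$. Then $L$ acts, as in a twisted wreath product, on the direct product $N$ of $|L:T|$ copies of $N_r$. The tensor product $U$ of the corresponding copies of $W_r$ is a simple $kN$-module. It extends to $N\rtimes L$, with $\Res_L(U)\cong\Ten_T^L\Inf(W_r)$.

Put $\tau=\Res_P^L\Ten_P^L$. By Proposition \ref{prop:Bouc} (a), direct products of these examples yield, for every $w\in\bar D(P)$, a $2'$-group $N$ with an action of $L$ and a $k[N\rtimes L]$-module $U$ such that $\Res_N(U)$ is simple and $\Res_P(U)$ has class $\tau(w)$. The algebra $\End_k(U)\otimes k_\alpha L$ is then a block of $N\rtimes\hat L$ of type $(L,P,\alpha,\tau(w))$.

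By the Mackey formula, $\tau$ maps $\bar D(P)$ into its subgroup of $\F$-stable elements. On that subgroup it is multiplication by the class of the $P$-set $L/P$ in the Burnside algebra of $P$ over $\mathbb F_2$. This algebra is local and $|L:P|$ is odd, so the class is a unit. Thus $\tau$ is injective on the finite group of stable elements, and hence every stable element has the form $\tau(w)$.
\end{proof}

\section{Proof of Theorem \ref{thm:false}}\label{s5}

\subsection{Isotypic blocks with different parity functions}

An isotypy compares a subgroup $Q$ only with the subgroups $Q\langle u\rangle$ for $u\in C_P(Q)$. We choose $P$ so that the relevant centralisers do not map onto its quaternion quotient. Let
$$
 P=\langle x,y\mid x^{16}=y^4=1,\ yxy^{-1}=x^3\rangle,
$$
and let $\pi:P\to Q_8$ send $x$ and $y$ to two generators. The kernel $S$ of $\pi$ lies in the Frattini subgroup of $P$ and contains $Z(P)=\langle x^8\rangle$. If $Q\leq P$ and $\pi(Q)\neq1$, then $C_P(Q)$ is a proper subgroup of $P$. Its image is then a proper subgroup of $Q_8$. Thus
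\begin{equation}\label{eq:cyclic}
 \pi(C_P(Q))\text{ is cyclic whenever }\pi(Q)\neq1.
\end{equation}

Let $P$ act on $N=N_3$ through $Q_8\leq SL_2(3)$. Put $G=N\rtimes P$ and $b=e_\zeta$, and put $H=P$ and $c=1$. Then $kGb\cong\End_k(V)\otimes kP$, where $V$ is the inflation of $W_3$. The two blocks are nilpotent, and they are Morita equivalent with source $V$. By \eqref{eq:weil} we have $n_S(V)=1$. Since $c$ is principal, Theorem \ref{thm:main} and Lemma \ref{lem:detect} show that $b$ and $c$ are not $p$-permutation equivalent.

We now construct a global isotypy. We need perfect isometries
$$
 \Phi_Q:\Z\Irr(C_P(Q))\longrightarrow\Z\Irr(C_G(Q),e_Q)\qquad(Q\leq P)
$$
which commute with conjugation by $P$ and satisfy
\begin{equation}\label{eq:isotypy}
 d^{(u,e_R)}\circ\Phi_Q=\bar\Phi_R\circ d^{u}\qquad\text{for }u\in C_P(Q)\text{ and }R=Q\langle u\rangle.
\end{equation}
Here $d$ denotes the generalised decomposition maps, and $\bar\Phi_R$ is the map induced by $\Phi_R$ on Brauer characters.

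The irreducible character of $N$ above $\zeta$ has an extension $\theta$ to $N\rtimes Q_8$ whose restriction to $Q_8$ is the sum of the trivial character and the irreducible character of degree $2$. So $\theta$ has value $-1$ on the involution of $Q_8$ and value $1$ on its elements of order $4$. We inflate $\theta$ to $G$.

If $\pi(Q)=1$, then $C_G(Q)=N\rtimes C_P(Q)$, and we let $\chi_Q$ be the restriction of $\theta$. Otherwise $C_G(Q)=Z(N)\times C_P(Q)$, and we put $\chi_Q=\zeta\times1$. In both cases, $\eta\mapsto\chi_Q\eta$ is the bijection $\Irr(C_P(Q))\to\Irr(C_G(Q),e_Q)$ induced by a Morita equivalence. Let $\varphi_R$ be the irreducible Brauer character of $e_R$. Then
$$
 d^{(u,e_R)}(\chi_Q\eta)=\omega(Q,u)\,\eta(u)\,\varphi_R,
$$
where $\omega(Q,u)=-1$ if $\pi(Q)=1$ and $\pi(u)$ has order $2$, and $\omega(Q,u)=1$ in all other cases.

Put $\sigma(Q)=-1$ if $|\pi(Q)|=2$, and $\sigma(Q)=1$ otherwise. Define
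$$
 \lambda_Q(u)=\sigma(Q)\,\sigma(Q\langle u\rangle)\,\omega(Q,u)\qquad(u\in C_P(Q)).
$$
If $|\pi(Q)|\neq2$, then $\lambda_Q=1$. If $|\pi(Q)|=2$, then $\lambda_Q(u)=-1$ exactly when $\pi(u)$ has order $4$. By \eqref{eq:cyclic}, $\lambda_Q$ is a linear character in this case as well. Hence
$$
 \Phi_Q(\eta)=\sigma(Q)\,\chi_Q\lambda_Q\eta
$$
defines a perfect isometry, and the family commutes with conjugation by $P$. Both sides of \eqref{eq:isotypy} send $\eta$ to $\sigma(R)\eta(u)\varphi_R$. This proves Theorem \ref{thm:false} (a). \qed

\subsection{A splendid equivalence which exchanges two quaternion factors}

Let $Q=Q_8\leq L_1=SL_2(3)\leq L_2=SL_2(5)$, and let $c_1$ and $c_2$ be the principal blocks of $L_1$ and $L_2$. Put $N=N_5$, $W=W_5$ and $G_t=N\rtimes L_t$ for $t=1,2$. Let $b_t$ be the block of $G_t$ with
$$
 kG_tb_t\cong\End_k(W)\otimes kL_tc_t.
$$
It is Morita equivalent to $c_t$ with source $\Res_Q(W)$. We take
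$$
 b=b_1\otimes c_2,\qquad c=c_1\otimes b_2,\qquad P=Q\times Q.
$$
Both blocks are Morita equivalent with endopermutation source to the principal block $c_1\otimes c_2$, and hence to each other.

There is a splendid Rickard complex $Y$ for $c_2$ and $c_1$. It is Rickard's complex for $A_5$ and $A_4$ \cite[\S3]{Ric}, lifted through the central subgroup of order $2$ as in \cite[\S10.2]{Rou}. Then $\End_k(W)\otimes Y$ is a Rickard complex for $b_2$ and $b_1$. It is splendid, because for $R\leq Q$ we have
$$
 \End_k(W)\otimes(kL_2\otimes_{kR}kL_1)\cong kG_2e_\zeta\otimes_{k[NR]}kG_1e_\zeta,
$$
and $N$ has odd order. Thus $b$ is splendidly Rickard equivalent to $b_2\otimes c_1$, which becomes $c$ on exchanging the two factors.

Suppose that some Morita equivalence between $b$ and $c$ has an endopermutation source with class in $D_k^\Omega(P)$. It identifies the defect groups by an automorphism $\beta$ of $P$ which preserves $\F=\F_P(L_1\times L_2)$. By Theorem \ref{thm:main}, $\beta$ carries $\eps_b$ to $\eps_c$.

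The subgroups $S_1=1\times Q$ and $S_2=Q\times1$ are the only proper nontrivial subgroups of the form $[P,\psi]$ with $\psi\in\Aut_\F(P)$ of odd order. So $\beta$ permutes them. Comparing with $c_1\otimes c_2$ by means of Theorem \ref{thm:parity} and \eqref{eq:weil}, we find that $\eps_b(S_1)=1$ and $\eps_c(S_1)=0$. Hence $\beta(S_1)=S_2$.

It follows that the local block of $b$ at $S_1$ is Morita equivalent to the local block of $c$ at $S_2$. These two blocks are Morita equivalent to $kL_1c_1\otimes kC_2$ and $kL_2c_2\otimes kC_2$, respectively. Their largest Cartan invariants are $8$ and $16$, a contradiction. This proves Theorem \ref{thm:false} (b). \qed

\end{document}
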